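\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Short proofs of boundary rigidity]{Short proofs of boundary rigidity for conformal pseudometrics and holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary rigidity theorem of Bracci, Kraus and Roth for conformal pseudometrics of variable negative curvature. It consists of a single comparison with a power of Green's function. No H\"older continuity of the curvature is needed, and the exponent $c/2$ in the error term improves to $(1+\sqrt{1+2c})/2$. The same comparison leads quickly to the rigidity theorem for sequences of pseudometrics. We also obtain the boundary Schwarz--Pick lemma for strongly convex domains in $\C^N$, without its hypothesis on tangential derivatives and with Cauchy estimates in place of the scaling method.
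\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Ahlfors' lemma \cite{Ahl}, every conformal pseudometric $\mu(z)\,|dz|$ of curvature at most $-4$ on the unit disk $\D$ satisfies
\begin{equation}\label{eq:ahlfors}
\mu(z)\le\lambda_\D(z):=\frac1{1-|z|^2},\qquad z\in\D.
\end{equation}
Heins \cite{Heins} showed that equality at one point forces equality everywhere; see also Minda \cite{Minda}. Motivated by the boundary Schwarz lemma of Burns and Krantz \cite{BK}, Bracci, Kraus and Roth \cite{BKR} discovered that sufficiently fast asymptotic equality along a single sequence tending to $\partial\D$ has the same effect. Their main theorem \cite[Theorem 3.2]{BKR} allows $\lambda_\D$ to be replaced by a negatively pinched pseudometric with isolated zeros. It contains the boundary forms of the lemmas of Schwarz--Pick, Ahlfors and Nehari. They went on to prove versions for sequences of pseudometrics and for maps between strongly convex domains.

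When the larger metric is $\lambda_\D$, earlier inequalities of Golusin, Yamashita, Beardon--Minda and Chen are available; see \cite[Remark 5.6]{BKR} and \cite{BM}. These cover neither zeros nor variable curvature of the larger metric. The only proof of the general theorem known to us is the original one, to which the later papers \cite{BKR2,Roth} refer. It uses a barrier that is verified by analysing a cubic polynomial with two parameters. At a zero of the larger metric it invokes the theory of isolated singularities of the curvature equation \cite{KR}, solves a nonlinear Dirichlet problem, and makes three further comparisons.

The purpose of this paper is to show that all of this can be avoided. We keep from \cite{BKR} the linearized curvature inequality and the plan, in the tradition of Hopf's lemma, of comparing with a barrier. Our barrier is a power of Green's function, whose Laplacian is computed in one line. We compare only on the set where the desired inequality fails. There the difference is continuous and subharmonic away from the zeros, so the zeros are removable. Both devices have precedents. The barrier $1/\log(1/|z|)$ is used at a puncture in \cite[Theorem 4.1]{BKR2}, and subharmonicity of a positive part is a standard tool for Ahlfors-type inequalities, used for instance in \cite[Section 2]{Roth} and in an auxiliary step of \cite{BKR}.

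The two companion theorems simplify as well. For sequences we need neither a Hurwitz theorem for pseudometrics nor normal families. In $\C^N$ we need neither the theorem on sequences, nor boundary estimates for the Kobayashi metric, nor stability of complex geodesics. The original proof in $\C^N$ ends by quoting the slice rigidity theorem of Bracci, Kosi\'nski and Zwonek \cite{BKZ}, which rests on a double scaling and on extension theorems for CR maps. We prove the required case of that theorem directly.

The results are stated in Section \ref{sec:results}. Section \ref{sec:harnack} contains the whole proof of the main theorem. Sections \ref{sec:seq} and \ref{sec:convex} are independent of each other and treat sequences and strongly convex domains. No result of \cite{BKR} or \cite{BKZ} is used in the proofs.

\section{Rigidity at the boundary in one and several variables}\label{sec:results}

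\subsection{Conformal pseudometrics}
A conformal pseudometric $\lambda(z)\,|dz|$ on $\D$ is given by a continuous function $\lambda\ge0$ which is $C^2$ on $\{\lambda>0\}$. On this set its curvature is $\kappa_\lambda=-\lambda^{-2}\Delta\log\lambda$. Inequalities involving curvatures are imposed wherever the curvatures are defined.

\begin{definition}[\cite{BKR}]
We write $\lambda\preceq\mu$ if $\kappa_\lambda\le\kappa_\mu$, the zeros of $\mu$ are isolated, and $\lambda/\mu$ extends to a continuous function $\D\to[0,1]$. The extension is again denoted by $\lambda/\mu$.
\end{definition}

Throughout the paper $c\ge4$ is a constant and
\[
s:=\frac{1+\sqrt{1+2c}}2,\qquad\text{so that}\qquad 2\le s\le s(s-1)=\frac c2 .
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $\lambda\preceq\mu$ be conformal pseudometrics on $\D$ with $-c\le\kappa_\mu\le-4$. If
\[
\frac{\lambda(z_n)}{\mu(z_n)}=1+o\big((1-|z_n|)^s\big)
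\]
along a sequence $(z_n)$ in $\D$ with $|z_n|\to1$, then $\lambda=\mu$.
\end{theorem}

\begin{remark}
Theorem 3.2 of \cite{BKR} has the exponent $c/2$ and assumes in addition that the curvature is locally H\"older continuous on $\D$. Since $s\le c/2$, it is contained in Theorem \ref{thm:main}, and hence so are its special cases \cite[Theorems 2.1, 2.6 and 2.10]{BKR}. For $c=4$ both exponents equal $2$, which is optimal by the examples in \cite{BKR}. For $c>4$ we have $s<c/2$; we do not claim that $s$ is then optimal.
\end{remark}

\subsection{Sequences of pseudometrics}
We say that $\lambda/\mu$ has a zero of order $\gamma>0$ at $\xi$ if near $\xi$ it equals $|z-\xi|^\gamma$ times a positive continuous function.

\begin{theorem}[Rigidity for sequences]\label{thm:seq}
Let $\lambda_n\preceq\mu$ be conformal pseudometrics on $\D$ with $-c\le\kappa_\mu\le-4$. Assume that each $\lambda_n$ has only isolated zeros, that $(\kappa_{\lambda_n})$ is locally uniformly bounded below, and that
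\[
\frac{\lambda_n(z_n)}{\mu(z_n)}=1+o\big((1-|z_n|)^s\big)
\]
for some sequence $(z_n)$ in $\D$, which need not tend to $\partial\D$. Then either
\begin{itemize}
\item[(i)] $\lambda_n/\mu\to1$ locally uniformly in $\D$, or
\item[(ii)] along a subsequence, $\lambda_n/\mu$ has zeros $\xi_n$ of orders $\gamma_n>0$ such that $\xi_n\to\xi\in\D$ and $\gamma_n\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 4.4]{BKR}, alternative (ii) is worded in terms of the zeros of $\lambda_n$. This makes no difference if $\mu>0$, but in general the quotient has to be used. Indeed, the pseudometrics
\[
\mu_\alpha(z)=\frac{(1+\alpha)|z|^\alpha}{1-|z|^{2+2\alpha}}
=\frac{1+\alpha}{2|z|\sinh\big((1+\alpha)\log(1/|z|)\big)},\qquad\alpha>0,
\]
have curvature $-4$ and decrease with $\alpha$. For $\mu=\mu_1$, $\lambda_n=\mu_{1+1/n}$ and $z_n=1/2$ the hypotheses hold and (i) fails at the origin, although the only zero of $\lambda_n$ has order greater than $1$.
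\end{remark}

\subsection{Strongly convex domains}
For a domain $D\subset\C^N$, let $k_D$ be its infinitesimal Kobayashi metric and $\delta_D$ the Euclidean distance to $\partial D$. A complex geodesic is a holomorphic map $\varphi:\D\to D$ which preserves the Kobayashi distance. In the domains considered below, complex geodesics are smooth on $\overline\D$.

\begin{theorem}[Boundary Schwarz--Pick lemma in $\C^N$]\label{thm:convex}
Let $F:D\to D'$ be a holomorphic map between bounded strongly convex domains in $\C^N$ with $C^\infty$ boundaries, and let $p\in\partial D$. Then $F$ is biholomorphic if and only if for each complex geodesic $\varphi$ of $D$ with $\varphi(1)=p$ there is a sequence $\zeta_n\to1$ in $\D$ such that $z_n=\varphi(\zeta_n)$ and $X_n=\varphi'(\zeta_n)$ satisfy
\begin{equation}\label{eq:kob}
k_{D'}\big(F(z_n);dF_{z_n}(X_n)\big)=k_D(z_n;X_n)+o\big(\delta_D(z_n)\big).
\end{equation}
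\end{theorem}

\begin{remark}
By Hopf's lemma, $-\varphi'(1)$ points transversally into $D$, and as $r\nearrow1$ the directions of $\varphi(r)-p$ and of $-\varphi'(r)$ both converge to its direction. So \eqref{eq:kob} holds if the same relation holds as $z\to p$ nontangentially, locally uniformly in unit vectors $X$ outside the complex tangent space $T_p^\C\partial D$. It equally follows from hypothesis b) of \cite[Theorem 7.5]{BKR} and, since geodesics of the ball lie in complex lines, from hypothesis b) of \cite[Theorem 2.3]{BKR}. Thus hypothesis a) of those theorems, a bound on the tangential part of $dF$, can be dropped. This was expected in \cite[Remark 7.6]{BKR} and left open in \cite{BKZ}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}: Comparison with Green's function}\label{sec:harnack}

The following estimate takes the place of \cite[Theorem 5.1]{BKR}.

\begin{lemma}[Harnack inequality]\label{lem:harnack}
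For each closed disk $K\subset\D$ of positive radius there is a constant $C=C(K,c)$ such that, whenever $\lambda\preceq\mu$ and $-c\le\kappa_\mu\le-4$, the continuous function $u=-\log(\lambda/\mu):\D\to[0,\infty]$ satisfies
\begin{equation}\label{eq:harnack}
\min_K u\le C\,\frac{u(z)}{(1-|z|)^s},\qquad z\in\D.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\{g\ge t\}$, where $t>0$, $g=-\log|T|$ and $T(z)=(z-a)/(1-\bar az)$ for some $a\in\D$. On $\D\setminus K$ the function $g$ is harmonic, and by \eqref{eq:ahlfors},
\[
|\nabla g|=|T'|/|T|=2\lambda_\D\sinh g\ge2\mu g .
\]
Fix a real number $m$ with $0\le m\le\min_Ku$ and put $v=m(g/t)^s$. Then
\begin{equation}\label{eq:v}
\Delta v=s(s-1)\frac{|\nabla g|^2}{g^2}\,v\ge2c\mu^2v\qquad\text{on }\D\setminus K.
\end{equation}
On the other hand, wherever $\lambda>0$,
\begin{equation}\label{eq:u}
\Delta u=\kappa_\lambda\lambda^2-\kappa_\mu\mu^2\le-\kappa_\mu\,\mu^2(1-e^{-2u})\le2c\mu^2u .
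\end{equation}

Consider the open set $U=\{z\in\D\setminus K:v(z)>u(z)\}$. On $U$ the function $u$ is finite, so $\lambda$ vanishes there only at the isolated zeros of $\mu$. Away from these points, $v-u$ is subharmonic on $U$ by \eqref{eq:v} and \eqref{eq:u}. Isolated points are removable for continuous subharmonic functions \cite[Theorem 3.6.1]{Ran}, so $v-u$ is subharmonic on all of $U$. Its upper limit at every point of $\partial U$ is at most $0$, because $v=m\le u$ on $\partial K$ and $v\to0$ at $\partial\D$. By the maximum principle $U$ is empty.

Hence $u\ge m(g/t)^s$ outside $K$, while $u\ge m$ on $K$. This gives \eqref{eq:harnack}, since
\[
g(z)\ge\tfrac12\big(1-|T(z)|^2\big)\ge\tfrac18(1-|a|)(1-|z|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By hypothesis $u(z_n)=o((1-|z_n|)^s)$. So \eqref{eq:harnack} shows that $u$ has a zero in every disk $K$. By continuity $u\equiv0$, that is, $\lambda=\mu$.
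\end{proof}

\section{Proof of Theorem \ref{thm:seq}: Harmonic approximation on small disks}\label{sec:seq}

We use B\^ocher's theorem \cite[Chapter 3]{ABR}: a nonnegative harmonic function on a punctured neighborhood of $\xi$ is the sum of $\gamma\log(1/|z-\xi|)$, for some $\gamma\ge0$, and a function harmonic across $\xi$.

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Put $u_n=-\log(\lambda_n/\mu)$ and fix $R<1$. By \eqref{eq:ahlfors} and the curvature bounds, there is a constant $M$ independent of $n$ such that $|\Delta u_n|\le M$ on $\{|z|<R\}$, apart from the finitely many zeros of $\lambda_n$ there.

Let $B$ be an open disk of radius $\rho$ whose concentric double $2B$ lies in $\{|z|<R\}$, and let $\Gamma\ge0$ be Green's function of $2B$. The potential
\[
p_n(z)=\frac1{2\pi}\iint_{2B\cap\{\lambda_n>0\}}\Gamma(z,w)\,\Delta u_n(w)\,dA(w)
\]
is continuous, and $|p_n|\le M(2\rho)^2/4=M\rho^2$. Thus $h_n=u_n+p_n+M\rho^2$ is harmonic on $2B$ away from the zeros of $\lambda_n$, and $0\le u_n\le h_n\le u_n+2M\rho^2$. Lemma \ref{lem:harnack} with $z=z_n$ gives $\inf_Bu_n\to0$, and therefore
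\begin{equation}\label{eq:inf}
\limsup_{n\to\infty}\ \inf_Bh_n\le2M\rho^2 .
\end{equation}
By B\^ocher's theorem and the minimum principle,
\begin{equation}\label{eq:bocher}
h_n=\tilde h_n+\sum_\xi\gamma_n(\xi)\,\Gamma(\cdot,\xi),
\end{equation}
where $\tilde h_n\ge0$ is harmonic on $2B$, the sum is finite, and $\gamma_n(\xi)>0$. It follows that the points $\xi$ in the sum are exactly the zeros of $\lambda_n/\mu$ in $2B$, and that the $\gamma_n(\xi)$ are their orders.

\smallskip
\emph{Case 1: each compact subset of $\D$ contains zeros of $\lambda_n/\mu$ for only finitely many $n$.} For large $n$ the function $h_n$ is then harmonic on $2B$, and the classical Harnack inequality gives $\sup_Bu_n\le\sup_Bh_n\le9\inf_Bh_n$. Let $r<R$. For small $\rho$ we can cover $\{|z|\le r\}$ by finitely many such disks $B$, so \eqref{eq:inf} yields
\[
\limsup_{n\to\infty}\ \max_{|z|\le r}u_n\le18M\rho^2 .
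\]
Letting $\rho\to0$ proves (i).

\smallskip
\emph{Case 2: along a subsequence, $\lambda_n/\mu$ has zeros $\xi_n\to\xi\in\D$.} Take $R>|\xi|$ and center $B$ at $\xi$. Since $\Gamma\ge\log(5/4)$ on $B\times B$, we get from \eqref{eq:inf} and \eqref{eq:bocher} that
\[
\limsup\gamma_n(\xi_n)\,\log(5/4)\le2M\rho^2
\]
along the subsequence. Letting $\rho\to0$ proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:convex}: Complex geodesics ending at infinity}\label{sec:convex}

\subsection{Complex geodesics}
Let $\Omega\subset\C^N$ be a bounded strongly convex domain with $C^\infty$ boundary. We use the following standard facts of Lempert theory. For (L1) and (L2) see \cite{L1,L2} and \cite[Chapter 2.6]{Abate}. For (L3) see \cite[Theorem 2.6.45]{Abate} and \cite[Theorem 2]{CHL}, and also \cite{HW}.

\begin{itemize}
\item[(L1)] The metric $k_\Omega$ is continuous. For $z\in\Omega$ and $X\in\C^N$ there is a holomorphic $\ell:\Omega\to\D$ with $k_\D(\ell(z);d\ell_z(X))=k_\Omega(z;X)$.
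\item[(L2)] A holomorphic map $\varphi:\D\to\Omega$ is a complex geodesic if and only if $k_\Omega(\varphi;\varphi')=\lambda_\D$ at one point, and then this holds at all points. A complex geodesic extends to a smooth embedding of $\overline\D$ with $\varphi(\partial\D)\subset\partial\Omega$.
\item[(L3)] Let $p\in\partial\Omega$. Among the complex geodesics with $\varphi(1)=p$ there is, up to automorphisms of $\D$, exactly one through each point of $\Omega$, and exactly one with $\varphi'(1)\in\C X$ for each $X\notin T^\C_p\partial\Omega$.
\end{itemize}

\begin{lemma}\label{lem:disk}
Let $\sigma:\D\to\Omega$ be holomorphic and put $Q=k_\Omega(\sigma;\sigma')/\lambda_\D$. If $Q(\zeta_n)=1+o((1-|\zeta_n|)^2)$ for some sequence $(\zeta_n)$ in $\D$, then $\sigma$ is a complex geodesic.
\end{lemma}

\begin{proof}
Choose $\ell_n$ as in (L1) for the point $\sigma(\zeta_n)$ and the vector $\sigma'(\zeta_n)$. The pullbacks $\lambda_n=(\ell_n\circ\sigma)^*\lambda_\D$ have curvature $-4$ and satisfy $\lambda_n/\lambda_\D\le Q\le1$, with equality in the first inequality at $\zeta_n$. Fix a closed disk $K\subset\D$. Lemma \ref{lem:harnack} with $\mu=\lambda_\D$ and $c=4$ gives $\max_K\lambda_n/\lambda_\D\to1$. Hence $\max_KQ=1$, and (L2) applies.
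\end{proof}

\subsection{Slice rigidity}
The next statement is the boundary case of \cite[Theorem 1.2]{BKZ}.

\begin{proposition}[Bracci--Kosi\'nski--Zwonek]\label{prop:slice}
Let $D,D',F,p$ be as in Theorem \ref{thm:convex}. If $F\circ\varphi$ is a complex geodesic for every complex geodesic $\varphi$ with $\varphi(1)=p$, then $F$ is biholomorphic.
\end{proposition}

We send $p$ to infinity, where the geodesics become asymptotic to parallel half-planes, and show that $F$ acts on these half-planes by an invertible affine map. For the ball, the half-planes are the slices of the Siegel domain, which are used for a related problem in \cite{Tom}. The nonisotropic Cauchy estimates below are of the kind familiar from the Julia--Wolff--Carath\'eodory theorem \cite[Section 8.5]{Rudin}.

\begin{proof}
For $N=1$ complex geodesics are biholomorphic, so let $N\ge2$.

\smallskip
(i) \emph{Coordinates.} Choose unitary affine coordinates with $p=0$ and inner normal $(0,\dots,0,1)$. By strong convexity, $D$ lies between two balls tangent to it at $0$, say $\{\Re z_N>B|z|^2\}\subset D\subset\{\Re z_N>A|z|^2\}$ with $A,B>0$. From now on we use the coordinates
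\[
x=(z_1,\dots,z_{N-1})/z_N,\qquad w=1/z_N,
\]
in which
\begin{equation}\label{eq:siegel}
\{\Re w>B(1+|x|^2)\}\subset D\subset\{\Re w>A(1+|x|^2)\}.
\end{equation}

Let $\varphi$ be a complex geodesic with $\varphi(1)=p$. The harmonic function $\Re(z_N\circ\varphi)$ is positive on $\D$ and vanishes at $1$, so $(z_N\circ\varphi)'(1)$ is real and negative by Hopf's lemma. Substitute the Cayley map $(\eta-1)/(\eta+1)$, $\Re\eta>0$, in the second order Taylor expansion of $\varphi$ at $1$. This gives
\[
x=v+O(1/\eta),\qquad w=\alpha\eta+\beta+O(1/\eta),
\]
with $\alpha>0$ and $\beta\in\C$. Here $v\in\C^{N-1}$ is determined by the condition that $\varphi'(1)$ is parallel to $(v,1)$ in the old coordinates. We take $\zeta=\alpha\eta+\beta$ as the new parameter. By (L3), $D$ is then the disjoint union of the images of complex geodesics
\begin{equation}\label{eq:geo}
\varphi_v:\{\Re\zeta>b(v)\}\to D,\qquad\varphi_v(\zeta)=(v,\zeta)+O(1/\zeta)\quad(\zeta\to\infty),
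\end{equation}
one for each $v\in\C^{N-1}$. No uniformity in $v$ will be needed. Letting $\zeta\to\infty$ along vertical lines and using \eqref{eq:siegel}, we see that
\begin{equation}\label{eq:b}
b(v)\ge A|v|^2 .
\end{equation}

Let $q\in\partial D'$ be the limit of the geodesic $F\circ\varphi_0$ at $\zeta=\infty$. The same construction for $(D',q)$ gives geodesics $\psi_v$ on half-planes $\{\Re\zeta>\tilde b(v)\}$. In the new coordinates write $F=(f,h)$, where $h$ is the last component.

\smallskip
(ii) \emph{Growth of $F$.} Put $P_t=\{|x|<\eps\sqrt t,\ |w-t|<\eps t\}$. By \eqref{eq:siegel}, if $\eps>0$ is small and $t>0$ is large, then $D$ contains the set obtained from $P_t$ by doubling both radii. Since $\Re h>0$, the Schwarz--Pick lemma on complex lines through $(0,t)$ bounds the hyperbolic diameter of $h(P_t)$ in the right half-plane by an absolute constant. Moreover $\varphi_0(t)\in P_t$, and the expansion in (i), applied to $F\circ\varphi_0$, gives $h(\varphi_0(t))=at+O(1)$ for some $a>0$. So for large $t$ the function $h/t$ maps $P_t$ into a fixed compact subset of the open right half-plane. Together with \eqref{eq:siegel} for $D'$, this gives a constant $C$ such that
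\begin{equation}\label{eq:growth}
t/C\le|h|\le Ct,\qquad|f|\le C\sqrt t\qquad\text{on }P_t .
\end{equation}

In particular $h(\varphi_v(t))\to\infty$ for each $v$, so all the geodesics $F\circ\varphi_v$ end at $q$. Each is therefore one of the $\psi$'s composed with a conformal map of half-planes which fixes $\infty$. In other words, there are $G(v)\in\C^{N-1}$, $a(v)>0$ and $H(v)\in\C$ with
\begin{equation}\label{eq:conj}
F(\varphi_v(\zeta))=\psi_{G(v)}\big(a(v)\zeta+H(v)\big),\qquad a(v)b(v)+\Re H(v)=\tilde b(G(v)).
\end{equation}
Thus $F$ maps the image of $\varphi_v$ bijectively onto the image of $\psi_{G(v)}$. It remains to prove that $G$ is bijective.

\smallskip
(iii) \emph{$G$ and $H$ are holomorphic polynomials.} By \eqref{eq:growth} and Cauchy's estimates, on a ball of any fixed radius about $(0,t)$ we have
\[
dF=O(t^{1/2}),\qquad\partial_x^2f=O(t^{-1/2}),\qquad\partial_x^3h=O(t^{-1/2})\qquad(t\to\infty).
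\]
The first estimate, \eqref{eq:geo} and \eqref{eq:conj} give, for each fixed $v$,
\[
F(v,t)=F(\varphi_v(t))+O(t^{-1/2})=\big(G(v),\,a(v)t+H(v)\big)+O(t^{-1/2}).
\]
The first estimate also gives $h(v,t)-h(0,t)=O(t^{1/2})$, so $a(v)=a$ for all $v$. By the other two estimates, $G$ is the pointwise limit of the first order Taylor polynomials of $f(\cdot,t)$ at $0$, and $H$ is the pointwise limit of the second order Taylor polynomials of $h(\cdot,t)-at$. A finite-dimensional space of functions is closed under pointwise limits. Hence $G$ is complex affine and $H$ is a holomorphic polynomial.

\smallskip
(iv) \emph{$G$ is bijective.} Otherwise there is $v\ne0$ with $G(\tau v)=G(0)$ for all $\tau\in\C$. By \eqref{eq:b} and \eqref{eq:conj},
\[
\Re H(\tau v)\le\tilde b(G(0))-aA|v|^2|\tau|^2\longrightarrow-\infty\qquad(|\tau|\to\infty).
\]
This contradicts the maximum principle for the harmonic function $\tau\mapsto\Re H(\tau v)$. So $G$ is bijective. Hence $F$ is bijective, and therefore biholomorphic.
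\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
A biholomorphism preserves the Kobayashi metric, so it satisfies \eqref{eq:kob}. Conversely, let $\varphi$ be a complex geodesic with $\varphi(1)=p$. By (L2) we have $k_D(z_n;X_n)=\lambda_\D(\zeta_n)$ and $\delta_D(z_n)=O(1-|\zeta_n|)$. After division by $\lambda_\D(\zeta_n)$, condition \eqref{eq:kob} yields the hypothesis of Lemma \ref{lem:disk} for $\sigma=F\circ\varphi$. So $F\circ\varphi$ is a complex geodesic, and Proposition \ref{prop:slice} completes the proof.
\end{proof}

\end{document}
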